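\documentclass[10pt,leqno,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vect}{\operatorname{vect}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cxendo}{$C_0(X)$-endomorphism}
\newcommand{\Proof}{\noindent\textbf{Proof:}~}

\begin{document}

\title{An elementary classification of endomorphisms\\
of stable continuous-trace $C^*$-algebras}
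\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Hirshberg's classification of the
spectrum-preserving endomorphisms of a stable continuous-trace $C^*$-algebra
by vector bundles. An endomorphism with a prescribed bundle is built by
starting from the zero operator and applying one formula once in each chart.
Neither classifying spaces nor Dixmier--Douady theory are needed.
\end{abstract}

{\narrower\noindent 2020 Mathematics Subject Classification: 46L05, 46M20\par}

\section{Introduction}

Following work of Lance (\cite{Lance}) and Smith (\cite{Smith}), Phillips and
Raeburn (\cite{PR}) showed that the spectrum-preserving automorphisms of a
separable stable continuous-trace $C^*$-algebra with spectrum $X$, taken modulo
the inner ones, form the group $H^2(X;\Z)$. Endomorphisms of $C(X,\B(\HH))$
were examined by Price (\cite{Price}). Hirshberg (\cite{H}) extended the
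Phillips--Raeburn theorem to endomorphisms, with vector bundles in place of
cohomology classes. Our purpose is to give a simpler proof of his theorem.

We fix some notation. The space $X$ is locally compact and Hausdorff, $\HH$ is
a separable infinite dimensional Hilbert space, $\K=\K(\HH)$ is the algebra of
compact operators, and $\M(\A)$ is the multiplier algebra of $\A$.
Endomorphisms are $*$-preserving and \emph{unital}: they preserve approximate
units, or equivalently, $\alpha(\A)\A$ has dense span in $\A$. A bundle is
\emph{numerable} if it is trivial over the sets $\{f_i>0\}$ for some locally
finite partition of unity $\{f_i\}$. The rank of a vector bundle is finite and
locally constant, but may be unbounded. As is implicit in \cite{H}, it is
nowhere zero.

Let $E$ be a numerable bundle over $X$ with fiber $\K$ and structure group
$Aut(\K)$, in the point-norm topology. Let $\A=\Gamma_0(E)$ be its algebra of
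sections vanishing at infinity, and write $E_x=\K(\HH_x)$. A \emph{\cxendo} of
$\A$ is a $C_0(X)$-linear endomorphism $\alpha$. It induces an endomorphism
$\alpha_x$ of each $E_x$, and its invariant is
$$
\vect(\alpha)=\{(x,T)\;|\;T\in\B(\HH_x),\ TA=\alpha_x(A)T
\ \text{ for all } A\in E_x\}.
$$
Over a chart $N$ of $E$ this is topologized as a subset of $N\times\B(\HH)$,
with the strong operator topology on $\B(\HH)$.

\begin{Thm}[Hirshberg] \label{thm:main}
Let $\alpha,\beta$ be \cxendo s of $\A$.
\begin{enumerate}
\item $\vect(\alpha)$ is a numerable vector bundle, and up to isomorphism
every numerable vector bundle over $X$ is of this form.
\item $\vect(\alpha)\cong\vect(\beta)$ exactly when
$\alpha=\Ad U\circ\beta$ for a unitary $U\in\M(\A)$.
\item $\vect(\alpha\circ\beta)\cong\vect(\alpha)\otimes\vect(\beta)$.
\item $\vect(\alpha)\cong X\times\C^n$ exactly when
$\alpha=\sum_{k=1}^nS_k(\cdot)S_k^*$ for some isometries
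$S_1,\dots,S_n\in\M(\A)$.
\end{enumerate}
\end{Thm}

The difficulty lies in part (1). In \cite{H}, the endomorphisms of $\K$ of
multiplicity $n$ are shown to be the base of a principal $U(n)$-bundle with
contractible total space. Dold's characterization of universal bundles
(\cite{Dold}) then settles the case of trivial $E$. The general case is reduced
to that one through the isomorphisms $E\otimes\K\cong E$ and
$E\otimes E^{op}\cong X\times\K$ of Dixmier--Douady theory (\cite{DD},
\cite{RW}).

To realize a bundle $v$ is to find a continuous family of unitaries
$v_x\otimes\HH_x\to\HH_x$. Besides the route just described, two standard tools
suggest themselves. One is Dold's section theorem for bundles with contractible
fiber; see \cite{Rosenberg} and \cite[Proposition 2.2]{AS} for bundle-theoretic
treatments of automorphisms. The other, for $\sigma$-compact $X$, is the
stabilization theory of Brown and Kasparov (\cite{Brown}, \cite{Kasparov}).
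Either way, the construction is left to a substantial general theorem.

We construct the family directly, by not requiring it to be unitary until the
end. Among families of operators of norm at most $1$ there is an obvious global
one, namely $0$. A single formula alters any such family inside one chart so
that it becomes unitary on a prescribed set and stays unitary wherever it
already was. We apply this formula once in each chart. No partially defined
section has to be extended, and the charts need not be compatible in any way, so
a general $E$ is no harder than a trivial one. Apart from basic operator theory
and partitions of unity, the only result quoted in the proof of Theorem
\ref{thm:main} is that metric spaces are paracompact.

The ingredients have precedents. Lemmas \ref{lemma:schur} and
\ref{lemma:implement} are the usual multiplicity theory of $\K$, with the
formula used in \cite[Proposition 1.6]{RW} and \cite[Lemma 2.4]{H}. The
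deformation in Lemma \ref{lemma:deform} is Hirshberg's form
(\cite[Theorem 2.5]{H}) of the Dixmier--Douady contraction of the unitary group
(\cite[Lemma 3]{DD}, see also \cite{IP}). Atiyah and Segal apply that
contraction to non-unitary operators as well (\cite[Proposition A2.1]{AS}).
Ordered, locally finite compositions are familiar from the proof of homotopy
invariance of bundles (\cite[Chapter 4, \S9]{Hus}). Our contribution is to
combine these devices in the proof of Theorem \ref{thm:exist}, which removes the
need for the machinery above. Parts (2)--(4) are formal, here as in \cite{H}.

Section 2 contains three lemmas about a single fiber. In section 3 we construct
the families of unitaries, and in section 4 we deduce the classification.

\section{Endomorphisms of $\K$}

Let $L\neq0$ be a finite dimensional Hilbert space. For an operator
$W:L\otimes\HH\to\HH$ and $\omega\in L$, let $W[\omega]\in\B(\HH)$ be the
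operator $\xi\mapsto W(\omega\otimes\xi)$. If $W$ is unitary, then
$$
\alpha^W(A)=W(1\otimes A)W^*
$$
defines an endomorphism of $\K$.

\begin{Lemma} \label{lemma:schur}
If $W$ is unitary, then $\omega\mapsto W[\omega]$ is a linear bijection from $L$
onto $\{T\;|\;TA=\alpha^W(A)T \text{ for all } A\in\K\}$, and
$W[\omega']^*W[\omega]=\langle\omega,\omega'\rangle1$.
\end{Lemma}
\Proof The condition on $T$ reads $(W^*T)A=(1\otimes A)(W^*T)$. It says that the
coordinates of $W^*T:\HH\to L\otimes\HH$ in a basis of $L$ commute with $\K$,
that is, are scalars. This means that $T=W[\omega]$ for a unique $\omega$. The
last formula holds because $W$ is isometric. \qed

\medskip
Write $\theta_{\xi,\eta}=\langle\,\cdot\,,\eta\rangle\xi$, and fix a unit vector
$\nu\in\HH$.

\begin{Lemma} \label{lemma:implement}
Let $\alpha$ be an endomorphism of $\K$, and let
$L=\alpha(\theta_{\nu,\nu})\HH$. Then
$$
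W(\omega\otimes\xi)=\alpha(\theta_{\xi,\nu})\omega
$$
defines a unitary $W:L\otimes\HH\to\HH$, and $\alpha=\alpha^W$.
\end{Lemma}
\Proof $L$ is finite dimensional, being the range of a compact projection. Since
$\theta_{\eta,\nu}^*\theta_{\xi,\nu}=\langle\xi,\eta\rangle\theta_{\nu,\nu}$,
the map $W$ is isometric. Its range contains the vectors
$\alpha(\theta_{\xi,\eta})\zeta=W(\alpha(\theta_{\nu,\eta})\zeta\otimes\xi)$,
which have dense span because $\alpha$ is unital. So $W$ is unitary, and
$L\ne0$. Finally, $A\theta_{\xi,\nu}=\theta_{A\xi,\nu}$ gives
$\alpha(A)W=W(1\otimes A)$. \qed

\medskip
For $n\geq1$, let $\D_n$ be the set of all operators $\C^n\otimes\HH\to\HH$ of
norm at most $1$, with the strong operator topology.

\begin{Lemma} \label{lemma:deform}
There are a unitary $C\in\D_n$ and a continuous map $(t,W)\mapsto\Phi_t(W)$ from
$[0,1]\times\D_n$ to $\D_n$ such that $\Phi_0(W)=W$ and $\Phi_1(W)=C$ for all
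$W$, and every $\Phi_t$ takes unitaries to unitaries.
\end{Lemma}
\Proof Take $\HH=\ell^2\otimes L^2(\R_+)$. Choose a unitary
$c:\C^n\otimes\ell^2\to\ell^2$ and put $C=c\otimes1$. For $t<1$ let $R_t$ be the
isometry of $L^2(\R_+)$ which translates to the right by $t/(1-t)$, and let
$R_1=0$. We let $R_t$ act on both $\HH$ and $\C^n\otimes\HH$ through the last
tensor factor, so that $C$ commutes with $R_t$ and $R_t^*$. Put
$$
\Phi_t(W)=C+R_t(W-C)R_t^*=C(1-R_tR_t^*)+R_tWR_t^*.
$$
The values at $t=0,1$ are as stated. For $t<1$, split both spaces into the
kernel of $R_t^*$ and the range of $R_t$. Then $\Phi_t(W)$ is the direct sum of
a unitary and a copy of $W$. Hence it lies in $\D_n$, and is unitary if $W$ is.

On $[0,1)$ both $R_t$ and $R_t^*$ are strongly continuous, and multiplication is
jointly strongly continuous on bounded sets. This gives continuity for $t<1$. As
$t\to1$, for each vector $\zeta$ we have
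$\|(\Phi_t(W)-C)\zeta\|\leq2\|R_t^*\zeta\|\to0$, uniformly in $W$. \qed

\section{Fields of Unitaries over $X$}

By a \emph{cut-off family} for an open cover $\{N_i\}$ we mean continuous
functions $h_i:X\to[0,1]$, with locally finite supports, such that
$\supp h_i\subseteq N_i$ and $\max_ih_i(x)=1$ for all $x$. A locally finite
partition of unity $\{f_i\}$ gives the cut-off family
$h_i=\max(0,\,2f_i/\max_jf_j-1)$ for the sets $\{f_i>0\}$. Conversely, a cut-off
family divided by its sum is a partition of unity. So a bundle is numerable if
and only if some trivializing cover has a cut-off family. Taking products
$h_ih_j'$, we see that two numerable bundles have such a cover in common.

A numerable vector bundle admits a Hermitian metric. By polar decomposition,
charts and isomorphisms of Hermitian bundles can be taken to be unitary, and we
always take them so.

A chart of $E$ identifies $\HH_x$ with $\HH$ by a unitary which is unique up to
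a scalar. The scalar cancels when we transport an operator
$v_x\otimes\HH_x\to\HH_x$, so the following makes sense.

\begin{Def}
A \emph{field} on a Hermitian vector bundle $v$ is a family of operators
$W_x:v_x\otimes\HH_x\to\HH_x$, $x\in X$, of norm at most $1$, which is strongly
continuous in the common charts of $v$ and $E$. It is \emph{unitary} if every
$W_x$ is unitary.
\end{Def}

It is enough to test continuity in one chart around each point. Indeed, a
bounded family $T_x\in\B(\HH)$ is strongly continuous if and only if $T_xA$ is
norm continuous for each $A\in\K$. So the condition says that
$x\mapsto W_x[\omega(x)]A(x)$ is a continuous section of $E$ for all continuous
local sections $\omega$ of $v$ and $A$ of $E$, and this does not refer to a
chart.

\begin{Thm} \label{thm:exist}
Every numerable Hermitian vector bundle $v$ carries a unitary field.
\end{Thm}
\Proof Choose common charts $N_i$ for $v$ and $E$, with a cut-off family
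$\{h_i\}$. For a field $W$ on $v$, put
$$
\Psi_i(W)_x=
\begin{cases}
\Phi_{h_i(x)}(W_x), \text{ computed in the $i$th chart,} & x\in N_i,\\
W_x, & x\notin\supp h_i.
\end{cases}
$$
The two prescriptions are continuous on open sets which cover $X$, and they
agree on the overlap because $\Phi_0$ is the identity. So $\Psi_i(W)$ is a
field.

Order the indices linearly, and apply all the $\Psi_i$, in increasing order, to
the zero field. The result is a well defined field, since the $\Psi_i$ act
pointwise, and each point has a neighborhood on which all but finitely many of
them act as the identity. Given $x$, there is an $i$ with $h_i(x)=1$. The $i$th
step produces a unitary at $x$, whatever its input, and the later steps keep it
unitary. \qed

\begin{Rmk}
If $E=X\times\K$, and we use this trivialization of $E$ in all charts, the
result is the step function $W_x=\sum_ic_i(x)\otimes1_{J_i(x)}$. Here
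$c_i(x):v_x\otimes\ell^2\to\ell^2$ is $c$ read in the $i$th chart of $v$. The
intervals $J_i(x)$ have length $h_i(x)/(1-h_i(x))$, and are laid end to end
along $\R_+$, in decreasing order of $i$, until an infinite one is reached.
\end{Rmk}

\section{$C_0(X)$-Endomorphisms of $\Gamma_0(E)$}

We first recall how endomorphisms and multipliers of $\A$ are described
fiberwise.

A \cxendo\ $\alpha$ is the same thing as a family of endomorphisms $\alpha_x$ of
$E_x$ which is point-norm continuous in charts. Indeed, $\alpha$ preserves the
ideal $\overline{C_0(X\setminus\{x\})\A}$ of sections vanishing at $x$, so it
descends to $E_x$. Continuity follows by applying $\alpha$ to sections which are
constant near a given point of a chart. Conversely, such a family acts on $\A$.
The span of $\alpha(\A)\A$ is then a $C_0(X)$-submodule which is dense in each
fiber. By a finite partition of unity it approximates every compactly supported
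section, so $\alpha$ is unital.

Likewise, a multiplier descends to each fiber, and so $\M(\A)$ consists of the
bounded families $T_x\in\B(\HH_x)$ which multiply $\A$ into itself on both
sides. These are the bounded families for which $T_x$ and $T_x^*$ are strongly
continuous in charts. Now the adjoint of a strongly continuous family of
unitaries is strongly continuous. Hence the unitary fields on $X\times\C^n$ are
exactly the rows $(S_1,\dots,S_n)$ of isometries in $\M(\A)$ with
$\sum_kS_kS_k^*=1$ (this relation forces the ranges to be orthogonal). For $n=1$
they are the unitaries of $\M(\A)$.

\begin{Prop} \label{prop:field to endo}
If $W$ is a unitary field on $v$, then the endomorphisms $\alpha^{W_x}$ define a
\cxendo\ $\alpha^W$ of $\A$, and $(x,\omega)\mapsto(x,W_x[\omega])$ is an
isomorphism $v\to\vect(\alpha^W)$.
\end{Prop}
\Proof Work in any common chart. For $A\in\K$ the operator $1\otimes A$ is
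compact, so $W_x(1\otimes A)W_x^*$ is norm continuous in $x$. The map
$(x,\omega)\mapsto(x,W_x[\omega])$ is continuous, and is a linear bijection on
fibers by Lemma \ref{lemma:schur}. Its inverse is continuous, since $\omega$ is
recovered from $T=W_x[\omega]$ by $\omega\otimes\nu=W_x^*T\nu$. \qed

\medskip
In particular, the topology of $\vect(\alpha^W)$ does not depend on the chart.
By Lemma \ref{lemma:schur}, the metric of $v$ corresponds to the metric
$\langle S,T\rangle1=T^*S$.

\begin{Prop} \label{prop:endo to field}
For every \cxendo\ $\alpha$, $\vect(\alpha)$ is a numerable Hermitian vector
bundle, $W_x(T\otimes\xi)=T\xi$ is a unitary field on it, and $\alpha=\alpha^W$.
\end{Prop}
\Proof Consider the nonzero finite rank projections on $\HH$, with the norm
metric. Their ranges form a vector bundle over this space, since $q$ maps $p\HH$
isomorphically onto $q\HH$ when $\|p-q\|<1$. This bundle is numerable, as metric
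spaces are paracompact.

Choose charts $N_i$ for $E$, with a cut-off family $\{h_i\}$. Pulling back along
the continuous map $x\mapsto\alpha_x(\theta_{\nu,\nu})$ gives a numerable
Hermitian bundle $v_i$ over $N_i$. The unitaries
$W^i_x(\omega\otimes\xi)=\alpha_x(\theta_{\xi,\nu})\omega$ of Lemma
\ref{lemma:implement} implement $\alpha_x$. They form a field on $v_i$, since
the right hand side is continuous in $(x,\omega)$. Proposition
\ref{prop:field to endo}, applied over $N_i$, identifies $v_i$ with
$\vect(\alpha)|_{N_i}$, and under this identification $W^i_x$ becomes
$T\otimes\xi\mapsto T\xi$. This proves everything except numerability.

Let $\{h_{ij}\}_j$ be a cut-off family on $N_i$ for a trivializing cover of
$v_i$. Since $\supp h_i$ is closed in $X$ and contained in $N_i$, the products
$h_ih_{ij}$, extended by zero, form a cut-off family on $X$ for a trivializing
cover of $\vect(\alpha)$. \qed

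\medskip
\noindent\textbf{Proof of Theorem \ref{thm:main}:} By Proposition
\ref{prop:endo to field}, $\alpha=\alpha^W$ and $\beta=\alpha^{W'}$ for unitary
fields $W,W'$ on the numerable bundles $v=\vect(\alpha)$ and $v'=\vect(\beta)$.
By Proposition \ref{prop:field to endo}, the invariant of an endomorphism can be
read off from any unitary field which implements it.

(1) A numerable vector bundle, given a metric, carries a unitary field by
Theorem \ref{thm:exist}. It is then the invariant of the corresponding
endomorphism.

(2) If $v\cong v'$, identify them unitarily. Then $U_x=W_x(W_x')^*$ defines a
unitary in $\M(\A)$, and $\alpha=\Ad U\circ\beta$. Conversely,
$\Ad U\circ\beta$ is implemented by the unitary field $UW'$ on $v'$.

(3) $\alpha\circ\beta$ is implemented by the unitary field $W(1\otimes W')$ on
$v\otimes v'$.

(4) If $v\cong X\times\C^n$, then $W$ is a row $(S_1,\dots,S_n)$ of isometries
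in $\M(\A)$, and $\alpha(A)=\sum_kS_kAS_k^*$. Conversely, if $\alpha$ has this
form, letting $A$ run through an approximate unit gives $\sum_kS_kS_k^*=1$. So
the row is a unitary field on $X\times\C^n$ which implements $\alpha$. \qed

\medskip
The construction also gives the classification up to homotopy, which appears for
trivial $E$ in \cite[Corollary 3.3]{H}. For one direction of this supplement we
use the standard fact that a numerable vector bundle over $X\times[0,1]$ has
isomorphic restrictions to the two ends (\cite[Chapter 4, \S9]{Hus}).

\begin{Cor}
Two \cxendo s of $\A$ have isomorphic invariants exactly when they are joined by
a point-norm continuous path of \cxendo s.
\end{Cor}
\Proof Such a path is the same thing as a $C_0(X\times[0,1])$-endomorphism of
$C([0,1],\A)=\Gamma_0(E\times[0,1])$. Its invariant is a numerable bundle over
$X\times[0,1]$, so the invariants of its endpoints are isomorphic.

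Conversely, let $W$ be any unitary field on a numerable bundle $v$. Run the
construction of Theorem \ref{thm:exist} over $X\times[0,1]$ with the functions
$(x,r)\mapsto rh_i(x)$, starting from $W$ instead of $0$. Each step preserves
unitarity, so we get a unitary field over $X\times[0,1]$. At $r=0$ it equals
$W$. At $r=1$ it is independent of $W$, since at each point some step discards
its input. Thus all endomorphisms with invariant $v$ are joined to the same
one. \qed

\begin{Rmk}
$\alpha^W$ is invertible precisely when $v$ has rank one. For paracompact $X$,
line bundles are classified by $H^2(X;\Z)$, so Theorem \ref{thm:main} contains
the Phillips--Raeburn theorem quoted in the introduction.
\end{Rmk}

\begin{Rmk}
Theorem \ref{thm:exist} for $X\times\C^2$ gives isometries $s_1,s_2\in\M(\A)$
with $s_1s_1^*+s_2s_2^*=1$. For any such pair, the row $(s_1W,s_2W')$ implements
$s_1\alpha(\cdot)s_1^*+s_2\beta(\cdot)s_2^*$, whose invariant is therefore
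$\vect(\alpha)\oplus\vect(\beta)$. So the direct sum formula of
\cite[Section 3]{H} holds for every $E$.
\end{Rmk}

\begin{Rmk}
The proof of Theorem \ref{thm:main} applies without change over the real
scalars.
\end{Rmk}

\end{document}
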